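\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hypertexnames=false,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
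\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Oscillation of annihilating measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral gap, determinacy, de Branges space, doubling measure}

\begin{abstract}
We study real measures that annihilate a space of entire functions and whose positive and negative parts obey two independent restrictions, given by weights or by majorizing measures. We find the critical density for the existence of such a measure in every de Branges space whose phase derivative is doubling and bounded below, and we show that neither hypothesis can be dropped. The oscillation theorem of Mitkovski and Poltoratski is the case of the Paley--Wiener space and of weights with values $1$ and $\infty$. As applications, we express the determinacy threshold of a measure through its local Hankel determinants and answer a question of Poltoratski on measures of infinite type.
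\end{abstract}

\maketitle

\section{Introduction}

Let $\hat\sigma(s)=\int e^{ist}d\sigma(t)$ be the Fourier transform of a finite measure $\sigma$ on $\R$. The measure has \emph{spectral gap} $[-a,a]$ if $\hat\sigma$ vanishes there. A finite positive measure is \emph{$a$-indeterminate} if its Fourier transform agrees on $[-a,a]$ with that of a different finite positive measure, and \emph{$a$-determinate} otherwise. Thus both parts of a non-zero real measure $\sigma=\sigma^+-\sigma^-$ with spectral gap $[-a,a]$ are $a$-indeterminate.

Suppose that we prescribe where each of $\sigma^+$ and $\sigma^-$ may live and how large it may be. How long can the spectral gap be?

Eremenko and Novikov \cite{EN} proved that a gap $[-a,a]$ forces the sign changes to have lower density at least $a/\pi$. When only the supports are prescribed, the question was answered by Mitkovski and Poltoratski. For closed $A,B\subset\R$ let $G(A,B)$ be the supremum of those $a$ for which some $\sigma\ne0$ with $\supp\sigma^+\subset A$ and $\supp\sigma^-\subset B$ has spectral gap $[-a,a]$. Throughout the paper $\sup\emptyset=0$.

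\begin{theorem}[\cite{MP}]\label{MPthm}
For closed sets $A,B\subset\R$,
$$G(A,B)=\pi\sup\{d:\ \exists\ d\text{-uniform }\{\la_n\},\ \{\la_{2n}\}\subset A,\ \{\la_{2n+1}\}\subset B\}.$$
\end{theorem}

Uniform sequences are defined in Section \ref{prelim}. The proof in \cite{MP} rests on Poltoratski's gap theorem \cite{PolGap} and on the Beurling--Malliavin theory. The statement gives no control of the size of $\sigma^\pm$, and it concerns only measures annihilating the Paley--Wiener space $\PW_a$. For regular de Branges spaces \cite{MP} contains a necessary condition. In this paper we address both limitations.

A \emph{weight} is a lower semicontinuous function $W:\R\to[1,\infty]$. Given two weights $W_\pm$, we write $W_j=W_+$ for even $j$ and $W_j=W_-$ for odd $j$, and we use the same convention for pairs of measures. Let $G(W_+,W_-)$ be the supremum of those $a$ for which some $\sigma\neq0$ with $\int W_+d\sigma^++\int W_-d\sigma^-<\infty$ has spectral gap $[-a,a]$.

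\begin{restatable}{theorem}{twoweights}\label{twoweights}
For any two weights $W_+$ and $W_-$,
$$G(W_+,W_-)=\pi\sup\Big\{d:\ \exists\ d\text{-uniform }\{\la_n\},\ \sum_n\frac{\log W_n(\la_n)}{1+\la_n^2}<\infty\Big\}.$$
\end{restatable}

Theorem \ref{MPthm} is the case where $W_+=1$ on $A$, $W_-=1$ on $B$, and the weights are infinite elsewhere. The case $W_+=W_-$, in which signs play no role, is the dual form of Poltoratski's solution of the type problem in Bernstein's setting; see \cite{PolType} and \cite[Theorem 2]{PolFr}.

Our main result is a version of this statement for a de Branges space $\BB_E$. Let $\phi$ be the phase of $E$, put $dm=\phi'dx/\pi$, and let $k(x)$ be the norm of the reproducing kernel at $x$. We assume that
\begin{equation}\label{A}
m(2I)\le Cm(I)\ \text{ for all intervals } I,\qquad \inf\phi'>0 .
\end{equation}
For $\PW_a$ we have $dm=a\,dx/\pi$ and $k$ is constant. Condition \eqref{A} also covers the phases $\phi'\asymp(1+|x|)^\kappa$, $\kappa\ge0$, for which Makarov and Poltoratski \cite{MakP} extended the Beurling--Malliavin theory. For doubling phases, sampling and interpolation were studied by Marzo, Nitzan and Olsen \cite{MNO}. Bergman \cite{Ber} gave sufficient conditions for zero sets and admissible majorants under a local doubling condition.

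A real Radon measure $\sigma$ \emph{annihilates} $\BB_E$ if $\int k\,d|\sigma|<\infty$ and $\int Fd\sigma=0$ for all $F\in\BB_E$. Let $\MM_E(W_+,W_-)$ be the set of annihilating measures with
$$\int kW_+\,d\sigma^++\int kW_-\,d\sigma^-<\infty .$$
A partition of $\R$ into intervals $I_n=(a_n,a_{n+1}]$, $n\in\Z$, is \emph{$m$-short} if
$$m(I_n)\to\infty\ \text{ as }|n|\to\infty,\qquad \sum_n\frac{m(I_n)|I_n|}{1+\dist(0,I_n)^2}<\infty .$$
For $dm=dx$ these are the usual \emph{short} partitions, and for power phases the series is the one in \cite{MakP}. Put $N_d(I)=2\lceil d\,m(I)/2\rceil$ and
\begin{equation}\label{energy}
\EE_d(I)=\inf\Big\{\sum_{i\ne j}\log\frac{|I|}{|x_i-x_j|}+\sum_j\log W_j(x_j)\Big\},
\end{equation}
where the infimum is over all points $x_0<\dots<x_{N-1}$ in $I$, with $N=N_d(I)$. Let $D_m(W_+,W_-)$ be the supremum of those $d>0$ for which $\EE_d(I_n)=O(m(I_n)^2)$ as $|n|\to\infty$ on some $m$-short partition.

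\begin{restatable}{theorem}{mainthm}\label{main}
Let $E$ satisfy \eqref{A} and let $W_\pm$ be weights. If $D_m(W_+,W_-)>1$, then $\MM_E(W_+,W_-)$ contains a non-zero measure. If $D_m(W_+,W_-)<1$, it does not.
\end{restatable}

One may also bound the two parts of $\sigma$ by finite positive measures $\mu_\pm$. The infimum \eqref{energy} is then replaced by an integral. With $N=N_d(I)$, let
$$Z_d(I)=\int\limits_{\substack{x_0<\dots<x_{N-1}\\ x_j\in I}}\ \prod_{i\ne j}\frac{|x_i-x_j|}{|I|}\ d\mu_+(x_0)\,d\mu_-(x_1)\cdots d\mu_-(x_{N-1}).$$
Let $D^*_m(\mu_+,\mu_-)$ be the supremum of those $d>0$ for which $Z_d(I_n)\ge e^{-Cm(I_n)^2}$ for some $C$ and all large $|n|$ on some $m$-short partition.

\begin{restatable}{theorem}{twomeasures}\label{twomeasures}
Let $E$ satisfy \eqref{A}. If $D^*_m(\mu_+,\mu_-)>1$, then some measure $\sigma\ne0$ with $-\mu_-\le k\sigma\le\mu_+$ annihilates $\BB_E$. If $D^*_m(\mu_+,\mu_-)<1$, then no measure $\sigma\ne0$ with $k\sigma^\pm=f_\pm\mu_\pm$, where $f_\pm\in L^p(\mu_\pm)$ and $p>1$, annihilates $\BB_E$.
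\end{restatable}

The paper \cite{MP} starts from Krein's problem of deciding whether a given measure is $a$-determinate, and gives a necessary condition for indeterminacy in terms of the support. We obtain the exact threshold from the local moments of the measure. Let $x_I$ be the center of $I$ and put
$$\HH_N(\mu,I)=\det\Big(\int_I\Big(\frac{x-x_I}{|I|}\Big)^{i+j}d\mu(x)\Big)_{0\le i,j<N}.$$
Let $d(\mu)$ be the supremum of those $d>0$ for which $\HH_{\lceil d|I_n|\rceil}(\mu,I_n)\ge e^{-C|I_n|^2}$ for some $C$ and all large $|n|$ on some short partition.

\begin{restatable}{corollary}{hankel}\label{hankel}
A finite positive measure $\mu$ is $a$-indeterminate for $a<2\pi d(\mu)$ and $a$-determinate for $a>2\pi d(\mu)$.
\end{restatable}

A description of this threshold by uniform sequences can be derived from the Riesz-type criterion of \cite{MP} and the results of \cite{PolType,PolFr} on the type $T_\mu$. Here $T_\mu$ is the infimum of those $a$ for which $\{e^{isx}\}_{0\le s\le a}$ is complete in $L^2(\mu)$. Let $\la_n^*$ be the closed interval centered at $\la_n$ whose length is a third of the distance from $\la_n$ to the other points of the sequence. By \cite[Theorem 3]{PolFr}, if $T_\mu<\infty$, then $T_\mu/2\pi$ is the supremum of those $d$ for which some $d$-uniform sequence satisfies
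\begin{equation}\label{star}
\sum_n\frac{\log\mu(\la_n^*)}{1+n^2}>-\infty .
\end{equation}
That paper leaves open whether $T_\mu=\infty$ forces this supremum to be infinite. It does.

\begin{restatable}{corollary}{inftype}\label{inftype}
Let $\mu$ be a finite positive measure. If $0<2\pi d<T_\mu\le\infty$, then some $d$-uniform sequence satisfies \eqref{star}.
\end{restatable}

One would like Theorem \ref{main} to hold for every $E$. We show in Section \ref{sharp} that it does not. It fails when $\phi'\asymp(1+|x|)^\kappa$ for each $\kappa\in(-1,0)$, and it fails if doubling is weakened to local doubling. The theorem leaves the case $D_m=1$ undecided, and we show that both answers occur there. For regular spaces, which are the ones considered in \cite{MP}, Corollary \ref{regular} gives a criterion with no assumption on the phase.

The proofs use neither the gap and type theorems nor the Beurling--Malliavin theorems. Their main ingredient is a multiplier lemma for doubling measures, proved in Section \ref{mult}. Apart from classical function theory, we rely only on one theorem of H\"ormander.

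\section{Preliminaries}\label{prelim}

We write $z=x+iy$ and $\br z=1+|z|$. The symbol $\DD(z,r)$ denotes an open disc, $dA$ is area measure, and $n_\Lambda$ is the counting measure of $\Lambda$. A function $f$ on $\C$ is \emph{symmetric} if $f(\bar z)=f(z)$. For an interval $I$, let $tI$ be its concentric dilate, and put
$$z_I=x_I+i|I|,\qquad \square_I=\{z:\ x\in I,\ |y|\le|I|\}.$$
The constants $c,C>0$ may depend on the fixed data, but not on the point or interval under discussion. The symbols $o$ and $O$, applied to the intervals of a partition, refer to intervals tending to infinity.

Let $d\Pi=dx/(1+x^2)$. A positive measure $\nu$ is \emph{Poisson-finite} if $\|\nu\|_\Pi=\int(1+t^2)^{-1}d\nu<\infty$. We identify a function $M$ with the measure $M\,dx$. The Poisson and Cauchy integrals are
$$P\nu(z)=\frac1\pi\int\frac{|y|\,d\nu(t)}{|t-z|^2},\qquad K\nu(z)=\int\frac{d\nu(t)}{t-z}.$$
Integrating the Poisson kernel over a disc gives
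\begin{equation}\label{area}
\int_{\DD(x_I,3|I|)}P\nu\,dA\le C|I|^2P\nu(z_I).
\end{equation}

We recall some facts from \cite{dB}. Put $F^\#(z)=\overline{F(\bar z)}$. Throughout, $E$ is an entire function without real zeros such that $|E^\#|<|E|$ in $\C_+$. The space $\BB_E$ consists of the entire $F$ with $F/E,\,F^\#/E\in H^2(\C_+)$. It is invariant under $F\mapsto F^\#$ and under division by non-real zeros, and its elements have no common zero. Its reproducing kernel is
$$k_w(z)=\frac{E(z)\overline{E(w)}-E^\#(z)\overline{E^\#(w)}}{2\pi i(\bar w-z)}.$$
On the line $E=|E|e^{-i\phi}$, and
\begin{equation}\label{phase}
k(x)^2=\|k_x\|^2=\frac{|E(x)|^2\phi'(x)}\pi,\qquad \phi'(x)=a_0+\sum_j\frac{\Im w_j}{|x-w_j|^2},
\end{equation}
where $a_0\ge0$ and the $\bar w_j$ are the zeros of $E$. The continuous symmetric function
$$U(z)=\log|E(x+i|y|)|$$
satisfies $\Delta U=2\pi m$ in the sense of distributions, by the Cauchy--Riemann equations. Moreover $|E|\le e^U$ and $|k_w|\le C_we^U$ in $\C$.

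Let $\sigma$ annihilate $\BB_E$. For $F_1,F_2\in\BB_E$ and non-real $z$, the function $t\mapsto(F_1(t)F_2(z)-F_2(t)F_1(z))/(t-z)$ lies in $\BB_E$. Hence $F_2K(F_1\sigma)=F_1K(F_2\sigma)$, and there is a function $R_\sigma=R_\sigma^\#$, analytic off $\supp\sigma$, such that
\begin{equation}\label{R}
K(F\sigma)=FR_\sigma\qquad\text{for all }F\in\BB_E .
\end{equation}
If $\sigma\ne0$, then $R_\sigma\not\equiv0$ in each half-plane. Since $|k_i(z)|\asymp|E(z)|/|z+i|$ in $\C_+$, the choice $F=k_i$ gives
\begin{equation}\label{Rbound}
|ER_\sigma|\le C|z+i||K(k_i\sigma)|\ \text{ in }\C_+,\qquad
|R_\sigma|e^{U}\le\frac{C\br z}{\dist(z,\supp\sigma)} .
\end{equation}

A doubling measure $m$ satisfies, with some $\alpha,\beta>0$,
\begin{equation}\label{doubling}
c\Big(\frac{|I'|}{|I|}\Big)^\beta\le\frac{m(I')}{m(I)}\le C\Big(\frac{|I'|}{|I|}\Big)^\alpha\qquad\text{for all intervals }I'\subset I .
\end{equation}
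It follows that $m([-r,r])\le Cr^\beta$ for $r\ge1$, that
\begin{equation}\label{logm}
\int\log^+\frac r{|t-x|}\,dm(t)=\int_0^r m([x-s,x+s])\frac{ds}s\le Cm([x-r,x+r]),
\end{equation}
and that
\begin{equation}\label{length}
|I|\ge c\br{x_I}^{-\beta/\alpha}\qquad\text{whenever } m(I)\ge1/2 .
\end{equation}
Also, \emph{$\phi'$ grows at most polynomially}. Indeed, by \eqref{phase} the interval with center $\Re w_j$ and length $2\Im w_j$ has $m$-measure at least $1/2$. By \eqref{length}, $\delta=\min(1,\dist(x,\{w_j\}))\ge c\br x^{-\beta/\alpha}$. Since $\phi'(t)\ge\phi'(x)/4$ for $|t-x|\le\delta$, we get $\phi'(x)\le2\pi m([x-1,x+1])/\delta$.

\begin{definition}[\cite{PolGap,PolType}]\label{uniform}
A discrete real sequence $\Lambda=\{\la_j\}_{j\in\Z}$, enumerated in increasing order, is \emph{$d$-uniform} if there is a short partition $\{I_n\}$ such that $n_\Lambda(I_n)=d|I_n|+o(|I_n|)$ and
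$$\sum_n\frac1{1+\dist(0,I_n)^2}\Big(n_\Lambda(I_n)^2\log|I_n|-\sum_{\la_i,\la_j\in I_n,\ i\ne j}\log|\la_i-\la_j|\Big)<\infty .$$
\end{definition}

The same partition must serve in both conditions; see Remark \ref{twopart}.

By a \emph{configuration} in $I$ we mean an even number of points $x_0<\dots<x_{N-1}$ of $I$. Its \emph{energy} is the expression in \eqref{energy}, that is, the sum of the numbers
$$e_j=\log W_j(x_j)+\sum_{i\ne j}\log\frac{|I|}{|x_i-x_j|}.$$
All terms here are non-negative. Deleting a \emph{pair} $(x_{2i},x_{2i+1})$ preserves the parity of the other indices and does not increase any $e_j$.

\begin{lemma}\label{thin}
Let a configuration in $I$ have energy $e<\infty$, and let $s>0$. After deleting at most $2e/s+4$ points, in pairs, one obtains a configuration $S$ such that $e_j\le s$ for all its points, and
$$\sum_{x\in S}\log^+\frac{|I|}{|x-t|}\le s\qquad\text{for all real $t$ not interior to $I$}.$$
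In particular, the points of $S$ are at distance at least $|I|e^{-s}$ from each other and from the ends of $I$.
\end{lemma}

\begin{proof}
Delete every pair containing a point with $e_j>s$. There are at most $e/s$ such points. Then delete the first and the last of the remaining pairs. If $t$ lies to the right of the interior of $I$, the sum does not decrease when $t$ is replaced by a point $x_j$ of this last pair, and it is then at most $e_j\le s$. The other side is treated in the same way.
\end{proof}

Finally, we will use the following case of \cite[Theorem 4.4.4]{Hor}.

\begin{theorem}[H\"ormander]\label{hormander}
If $V$ is a continuous subharmonic function on $\C$, then there is an entire function $H\not\equiv0$ with $\int|H|^2e^{-V}(1+|z|^2)^{-3}dA<\infty$.
\end{theorem}

\section{Short partitions and a multiplier lemma}\label{mult}

In this section we assume \eqref{A}. For $dm=dx$, the first lemma is close to Beurling's minimum principle for positive harmonic functions \cite{Beu}. Lemmas \ref{partition} and \ref{multiplier} together play the part that Nazarov's lemma \cite{MNH} plays in the proof of the multiplier theorem of \cite{BM}.

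Call an interval $I$ \emph{small} if $|I|\le\br{x_I}/10$. In that case $\br t\asymp\br{x_I}$ on $3I$. The small intervals containing a given point have bounded length. Call a dyadic interval $I$ \emph{$\nu$-heavy} if for some integer $j\ge0$
\begin{equation}\label{heavy}
2^jI\text{ is small}\qquad\text{and}\qquad\nu(2^jI)>3^jm(I)|I| .
\end{equation}
Put $\TT\nu(x)=\sup\{m(I):\ x\in I,\ I\text{ is $\nu$-heavy}\}$.

\begin{lemma}\label{maximal}
We have $\|\TT\nu\|_\Pi\le C_0\|\nu\|_\Pi$, where $C_0$ depends only on $m$.
\end{lemma}

\begin{proof}
Fix $j$ and let $\mathcal F_j$ be the family of maximal dyadic intervals satisfying \eqref{heavy}. These intervals are disjoint, and $\TT\nu\le\sum_j\sum_{I\in\mathcal F_j}m(I)1_I$. By doubling, $\mathcal F_j$ splits into at most $C(j+1)$ classes, in each of which the ratio $m(2^jI)/m(I)$ varies by at most a factor of $2$.

Take finitely many intervals from one class. By the Vitali covering lemma we can select intervals $I_l$ among them so that the $2^jI_l$ are disjoint and every $2^jI$ lies in some $3\cdot2^jI_l$. If $2^jI\subset3\cdot2^jI_l$, then $m(2^jI)\le Cm(2^jI_l)$. Since $I$ and $I_l$ are in the same class, $m(I)\le Cm(I_l)$. The total length of these intervals $I$ is at most $3\cdot2^j|I_l|$, and so
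$$\sum_{I:\ 2^jI\subset3\cdot2^jI_l}m(I)|I|\le C2^jm(I_l)|I_l|\le C(2/3)^j\nu(2^jI_l).$$
Divide by $\br{x_{I_l}}^2$ and sum over $l$. We find that each class contributes at most $C(2/3)^j\|\nu\|_\Pi$ to $\|\TT\nu\|_\Pi$. It remains to note that $\sum_j(j+1)(2/3)^j<\infty$.
\end{proof}

A fixed point argument now produces a partition that controls its own Poisson tails.

\begin{lemma}\label{partition}
For every Poisson-finite $\nu$ there is an $m$-short partition $\{J\}$ with the following properties, where $M=\sum_Jm(J)1_J$.
\begin{itemize}
\item[(i)] $P\nu(z_J)=o(m(J))$.
\item[(ii)] $PM(z_J)\le Cm(J)$.
\item[(iii)] $M(x)\ge c\br x^{1/2}$.
\item[(iv)] Adjacent intervals have comparable lengths.
\item[(v)] If $\nu\ge\sum_nm(I_n)1_{I_n}$ for a partition $\{I_n\}$, then $\max\{|I_n|:I_n\cap J\ne\emptyset\}=o(|J|)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a function $\theta\ge1$ that tends to $\infty$ at $\pm\infty$ so slowly that $\nu_0=\theta\nu+\br x^{1/2}dx$ is Poisson-finite. Put $\delta=1/(2C_0)$ and
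$$M_0=0,\qquad M_{l+1}=\TT(\nu_0+\delta M_l).$$
Since $\TT$ is monotone, the $M_l$ increase to a function $M$. By Lemma \ref{maximal} and induction, $\|M_l\|_\Pi\le2C_0\|\nu_0\|_\Pi$. Hence $\nu_1=\nu_0+\delta M$ is Poisson-finite. The inequality in \eqref{heavy} is strict, so an interval is $\nu_1$-heavy exactly when it is $(\nu_0+\delta M_l)$-heavy for some $l$. Therefore $M=\TT\nu_1$.

Every small dyadic interval with $m(I)<1$ is $\nu_1$-heavy. Thus the maximal $\nu_1$-heavy intervals form a locally finite partition $\{J\}$ of $\R$, and $M=\sum m(J)1_J$. Since $\|M\|_\Pi<\infty$, the series in the definition of shortness converges. As $m(J)\ge c|J|$, this implies $|J|=o(|x_J|)$.

So, with finitely many exceptions, the dyadic parent $I$ of $J$ is small. It is not heavy. Let $j_0$ be the largest $j$ for which $2^jI$ is small. Outside $2^{j_0}I$ we have $|t-x_I|\ge c\br t$, whence
$$P\nu_1(z_I)\le\frac C{|I|}\sum_{j=0}^{j_0}4^{-j}\nu_1(2^jI)+C|I|\,\|\nu_1\|_\Pi\le Cm(I).$$
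By Harnack's inequality and doubling, $P\nu_1(z_J)\le Cm(J)$ for all $J$. This gives (ii) and (iii), and in particular $m(J)\to\infty$. It also gives (i), because for every $r$
$$P\nu(z_J)\le P(\nu|_{[-r,r]})(z_J)+Cm(J)\big/\inf_{|t|>r}\theta(t),$$
and the first term tends to $0$.

If $J'$ is adjacent to $J$ and $|J'|\ge|J|$, then $m(J')\le CPM(z_J)\le Cm(J)$. Now \eqref{doubling}, applied to $J\subset J\cup J'$, yields (iv). Finally, suppose that $I_n$ meets $J$ and $|I_n|\ge\eta|J|$, where $0<\eta\le1$. Then $I_n\cap3J$ has length at least $\eta|J|$, so that $P\nu(z_J)\ge c\eta^{1+\beta}m(J)$. Thus (v) follows from (i).
\end{proof}

To move mass in the plane we use the potential of a point mass minus its average over a disc, as in \cite{BO}. Put
$$\psi_r(z)=\log\frac r{|z|}-\frac12\Big(1-\frac{|z|^2}{r^2}\Big)\quad\text{for }|z|<r,\qquad\psi_r(z)=0\quad\text{for }|z|\ge r.$$
Then $0\le\psi_r\le\log^+(r/|z|)$ and
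\begin{equation}\label{psi}
\Delta\psi_r=2r^{-2}1_{\DD(0,r)}\,dA-2\pi\delta_0 .
\end{equation}

\begin{lemma}\label{sweep}
Let $\rho_1,\rho_2$ be finite positive measures on an interval $I$ with $\rho_2(I)\ge(1+\eps)^2\rho_1(I)$, where $\eps>0$. Put $r=|I|/\eps$, $r'=(1+\eps)r$ and $b=\psi_{r'}*\rho_2-\psi_r*\rho_1$. Then $b$ is symmetric, vanishes where $\dist(z,I)\ge r'$, and satisfies
$$\Delta b\ge2\pi(\rho_1-\rho_2),\qquad b(z)\le\int\log^+\frac{r'}{|z-t|}\,d\rho_2(t).$$
\end{lemma}

\begin{proof}
Only the inequality for $\Delta b$ needs proof. By \eqref{psi}, the measure $\Delta b-2\pi(\rho_1-\rho_2)$ has density $2r'^{-2}\rho_2(\DD(z,r'))-2r^{-2}\rho_1(\DD(z,r))$. If $\DD(z,r)$ meets $I$, then $\DD(z,r')\supset I$, because $r'=r+|I|$. So the density is non-negative.
\end{proof}

\begin{lemma}\label{multiplier}
Let $\{J\}$ be a partition from Lemma \ref{partition}. There is a continuous symmetric function $v$ on $\C$ such that
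$$\Delta v\le2\pi m,\qquad v(z)\ge c\br z^{1/2},\qquad v\ge c\,m(J)\ \text{ on each }\square_J .$$
\end{lemma}

\begin{proof}
By (iv) there is $\eta>0$ such that each $(1+2\eta)J$ meets only $J$ and its two neighbors. Take a smooth $\chi\ge0$ that equals $1$ on $[-\frac12,\frac12]$ and is supported in $(-\frac12-\eta,\frac12+\eta)$. Put
$$\omega(x)=\sum_Jm(J)\,\chi\Big(\frac{x-x_J}{|J|}\Big).$$
Then $M\le\omega\le CM$, and $|\omega''|\le Cm(J)/|J|^2$ on $(1+2\eta)J$. Let $h=P\omega$, extended by $\omega$ to the real line. Then $h\ge c\,m(J)$ on $\square_J$, and $h\ge c\br z^{1/2}$ by (iii). The measure $\Delta h$ lives on $\R$, and its density at $x\in J$ is
$$\frac1\pi\int\frac{\omega(x+t)+\omega(x-t)-2\omega(x)}{t^2}\,dt\le C\frac{m(J)+PM(z_J)}{|J|}\le2\pi C_1\frac{m(J)}{|J|}.$$
Here we split the integral at $|t|=\eta|J|$ and used (ii).

The quantity $m(J)/|J|$ need not be dominated by $\phi'(x)$, so a correction is required. Divide every $J$ into $L$ equal intervals $Q$. Let $b_Q$ be the continuous function given by Lemma \ref{sweep} for
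$$\eps=1,\qquad\rho_1=C_1\frac{m(J)}{|J|}\,dx|_Q,\qquad\rho_2=\frac{4C_1m(J)}{L\,m(Q)}\,m|_Q .$$
It vanishes where $\dist(z,Q)\ge2|Q|$. By \eqref{logm} and doubling, $b_Q\le Cm(J)/L$ with $C$ independent of $L$. By (iv), for large $L$ the support of $b_Q$ lies in the union of the boxes over $J$ and its neighbors, and the overlap of all these supports is bounded independently of $L$. We can therefore fix $L$ so that $\sum b_Q\le h/2$. Then $v_0=h-\sum b_Q\ge h/2$. Moreover $\Delta v_0$ is at most $2\pi$ times the sum of the measures $\rho_2$, and by \eqref{doubling} this sum is at most $C_Lm$. Take $v=v_0/C_L$.
\end{proof}

\section{Extreme annihilating measures}\label{extreme}

We now prove the necessity of the density condition. The first step is de Branges' extreme point argument \cite{dB}; see \cite{BW} for general spaces of entire functions. The observation that this argument respects the signs of the measure is due to \cite{MP}. We include the proof because we have two weights and our spaces need not be regular.

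\begin{lemma}\label{dBlemma}
Suppose that $\inf\phi'>0$ and $\MM_E(W_+,W_-)\ne\{0\}$. Then there is a real entire function $\Phi$, whose zeros are real and simple, such that $\sigma=\sum_{\Phi(\la)=0}\delta_\la/\Phi'(\la)$ is a non-zero element of $\MM_E(W_+,W_-)$ and $R_\sigma=-1/\Phi$. In $\C_+$ we have
\begin{equation}\label{hg}
\log|\Phi/E|=h-g,\qquad g(z)\le C\log(2+|z|+1/y),
\end{equation}
where $h$ and $g$ are non-negative harmonic functions.
\end{lemma}

\begin{proof}
For a finite real measure $\tau$ put $\NN(\tau)=\int W_+d\tau^++\int W_-d\tau^-$. Since the weights are lower semicontinuous and $\tau^+\perp\tau^-$,
$$\NN(\tau)=\sup\Big\{\int f\,d\tau:\ f\in C_c(\R),\ -W_-\le f\le W_+\Big\}.$$
So $\NN$ is convex and weak-$*$ lower semicontinuous, and it dominates the total variation. Next, $F/k\in C_0(\R)$ for all $F\in\BB_E$. For $F=k_w$ this follows from \eqref{phase} and $\inf\phi'>0$, and for general $F$ from the bound $|F/k|\le\|F\|$ and density.

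Hence the measures $k\sigma$ for which $\sigma$ annihilates $\BB_E$ and $\NN(k\sigma)\le1$ form a convex weak-$*$ compact set. By the Krein--Milman theorem it has a non-zero extreme point $\tau=k\sigma$. Clearly $\NN(\tau)=1$.

We claim that every $\xi\in L^\infty(|\sigma|)$ with $\int F\xi\,d\sigma=0$ for all $F\in\BB_E$ is constant. Using $F\mapsto F^\#$ we may assume that $\xi$ is real, and after an affine change that $1/3\le\xi\le2/3$. Then $\NN(\xi\tau)+\NN((1-\xi)\tau)=1$. Thus $\tau$ is a convex combination of the normalizations of $\xi\tau$ and $(1-\xi)\tau$, and the claim follows.

The support of $\sigma$ has at least two points, because $\BB_E$ has no common zeros. If $R_\sigma(w)=0$ for some $w\notin\supp\sigma$, then by \eqref{R} the function $\xi=1/(t-w)$ contradicts the claim. So $R_\sigma$ has no zeros. Write $K(k_i\sigma)=f_1-f_2+if_3-if_4$, where the $f_l$ are Cauchy integrals of finite positive measures. In $\C_+$ we have $\Im f_l\ge0$, so $|i+f_l|\ge\max(1,|f_l|)$. By \eqref{Rbound}, the non-negative harmonic function
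$$g=C+\log|z+i|+\sum_l\log|i+f_l|$$
majorizes $\log|ER_\sigma|$ if $C$ is large. It obeys the bound in \eqref{hg}. Put $h=g-\log|ER_\sigma|$.

Next we show that $\supp\sigma$ is discrete. We may assume that it is infinite. Let $I$ be a compact interval with at least two points of the support in its interior. There is a non-zero $f\in L^1(|\sigma|)$ that vanishes off $I$ and has $\int f\,d\sigma=0$. By the claim and the Hahn--Banach theorem, $f$ is the limit in $L^1(|\sigma|)$ of functions $F_n\in\BB_E$. By \eqref{R},
$$\log|F_n(z)|\le C+\log(1/|y|)+U(z)+h(x+i|y|).$$
The right side is locally integrable in $\C$, by the Herglotz representation of $h$ and \eqref{area}. The sub-mean value inequality shows that the $F_n$ are locally uniformly bounded. So $f$ agrees $|\sigma|$-a.e.\ with a non-zero entire function, and this function vanishes on $\supp\sigma\setminus I$. Applying this to two disjoint intervals, we see that $\supp\sigma$ is discrete.

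By \eqref{R}, the function $R_\sigma$ is meromorphic, with a simple pole of residue $-\sigma(\{\la\})$ at each $\la\in\supp\sigma$. Hence $\Phi=-1/R_\sigma$ has all the stated properties.
\end{proof}

\begin{theorem}\label{necessity}
Suppose that \eqref{A} holds, that $\MM_E(W_+,W_-)\ne\{0\}$, and that $0<d<1$. Then there are a constant $C_1$ and an $m$-short partition $\{J\}$ with $m(J)\ge c\br{x_J}^{1/2}$ such that all but finitely many $J$ contain a configuration of $N_d(J)$ points with
$$e_j\le C_1m(J)\qquad\text{for every }j .$$
These points are at distance at least $e^{-C_1m(J)}$ from each other and from the ends of $J$.
\end{theorem}

\begin{proof}
Take $\Phi,h,g$ from Lemma \ref{dBlemma}, extend $h$ and $g$ symmetrically, and let $\Lambda$ be the zero set of $\Phi$. The function $u=\log|\Phi|-U=h-g$ satisfies $\Delta u=2\pi(n_\Lambda-m)$. Write $h=P\nu+p|y|$ with $\nu$ Poisson-finite and $p\ge0$, and apply Lemma \ref{partition} to $\nu$. By (iii) and \eqref{length},
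\begin{equation}\label{logs}
\log\br{x_J}+\log^+(1/|J|)=o(m(J)).
\end{equation}
Together with (i), \eqref{area} and \eqref{hg}, this gives
\begin{equation}\label{usmall}
\frac1{|J|^2}\int_{\DD(x_J,3|J|)}\big|u-p|y|\big|\,dA=o(m(J)).
\end{equation}

We first count the points of $\Lambda$. Fix $\eta>0$ and a smooth function $0\le\chi\le1$ that is supported in $\DD(0,\frac12)$ and equals $1$ on $\DD(0,\frac12-\eta)$. Put $\chi_J(z)=\chi((z-x_J)/|J|)$. Since $p|y|$ is subharmonic,
$$2\pi\int\chi_J\,d(n_\Lambda-m)\ge\int(u-p|y|)\,\Delta\chi_J\,dA=o(m(J)).$$
By \eqref{doubling}, $\int\chi_J\,dm\ge(1-C\eta^\alpha)m(J)$. As $\eta$ is arbitrary,
\begin{equation}\label{count}
n_\Lambda(J)\ge(1-o(1))\,m(J).
\end{equation}
The signs of $\Phi'$ alternate along $\Lambda$, so we may enumerate $\Lambda=\{\la_j\}_{j\in\Z}$ increasingly with $(-1)^j\Phi'(\la_j)>0$. The numbers $k(\la_j)W_j(\la_j)/|\Phi'(\la_j)|$ are summable. Hence
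\begin{equation}\label{derivative}
|\Phi'(\la_j)/E(\la_j)|\ge cW_j(\la_j).
\end{equation}

Now we estimate the energy. Put $r=2|J|$. Convolving \eqref{psi} with $u$, we obtain for $x\in J\setminus\Lambda$
$$u(x)+\psi_r*n_\Lambda(x)=\frac1{\pi r^2}\int_{\DD(x,r)}u\,dA+\psi_r*m(x)\le Cm(J).$$
The inequality follows from \eqref{usmall}, \eqref{logm} and $|J|\le Cm(J)$. Let $x\to\la_j\in J$. Then $u(x)+\psi_r(x-\la_j)$ tends to $\log|\Phi'(\la_j)/E(\la_j)|+\log r-\frac12$. For the other points $\la_i\in J$ we have $\psi_r(\la_j-\la_i)\ge\log(|J|/|\la_j-\la_i|)+\frac16$, since $\log2>\frac23$. By \eqref{derivative} and \eqref{logs},
\begin{equation}\label{pointwise}
\log W_j(\la_j)+\sum_{\la_i\in J,\ i\ne j}\log\frac{|J|}{|\la_j-\la_i|}\le Cm(J).
\end{equation}

By \eqref{count}, in each distant $J$ we can choose $N_d(J)$ consecutive points of $\Lambda$, starting with an even index and avoiding the first and last points of $\Lambda\cap J$. By \eqref{pointwise} and \eqref{logs} they form the required configuration.
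\end{proof}

\section{Measures annihilating $\BB_E$}\label{construction}

We turn to sufficiency. We first construct a subharmonic function and then obtain an entire function from Theorem \ref{hormander}. In the multiplier problem this use of H\"ormander's theorem is due to Bourgain; see \cite{Coh}. For the sake of Theorem \ref{twomeasures} we allow the atoms of the measure to move a little.

\begin{theorem}\label{sufficiency}
Suppose that \eqref{A} holds and $D_m(W_+,W_-)>1$. Then there are disjoint intervals $Q_j=[\la_j-\delta_j,\la_j+\delta_j]$, $j\in\Z$, with $\la_j\to\pm\infty$, $0<\delta_j\le(1+j^2)^{-1}$ and $W_j(\la_j)<\infty$, that have the following property. For every $t=(t_j)\in\prod Q_j$ there is a non-zero measure $\sigma_t$ annihilating $\BB_E$, supported on $\{t_j\}$, whose masses $c_j(t)=\sigma_t(\{t_j\})$ are Borel functions of $t$ and satisfy
\begin{equation}\label{masses}
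0\le(-1)^jk(t_j)c_j(t)\le\frac{\delta_j^2}{\br{\la_j}^2W_j(\la_j)} .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the sequence.} Choose $\eps>0$, numbers $d>d'>(1+\eps)^3$ and an $m$-short partition $\{I_n\}$ with $\EE_d(I_n)=O(m(I_n)^2)$. Apply Lemma \ref{thin} with $s=Lm(I_n)$ to nearly minimal configurations. If $L$ is large, at least $d'm(I_n)$ points remain in each $I_n$ with $|n|\ge n_1$. Let $\Lambda=\{\la_j\}$ consist of all these points, enumerated increasingly so that parities are preserved.

Merge the intervals with $|n|\le n_2$ into one. If $n_2$ is large enough compared with $n_1$, the merged interval $I$ contains at least $(1+\eps)^3m(I)$ points. After increasing $L$, we have for \emph{all} $n$ and all $\la_j\in I_n$
\begin{gather}
(1+\eps)^3m(I_n)\le n_\Lambda(I_n)\le Cm(I_n),\label{s1}\\
\log W_j(\la_j)+\sum_{\la_i\in I_n,\ i\ne j}\log\frac{|I_n|}{|\la_i-\la_j|}\le Lm(I_n).\label{s2}
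\end{gather}
We may also assume that the numbers $r_j=\frac15|I_n|e^{-Lm(I_n)}$ are at most $1$, and that $\la_j$ is at distance at least $5r_j$ from the other points and from the ends of $I_n$. The discs $\DD(\la_j,2r_j)$ are then disjoint. Put $\Omega=\C\setminus\bigcup_j\DD(\la_j,r_j)$.

\emph{Step 2: the potentials.} Let $b_n$ be given by Lemma \ref{sweep} for $\rho_1=(1+\eps)m|_{I_n}$ and $\rho_2=n_\Lambda|_{I_n}$. Since $|I_n|=o(|x_{I_n}|)$, the sum $b=\sum b_n$ is locally finite, and
$$\Delta b\ge2\pi\big((1+\eps)m-n_\Lambda\big).$$
Let $z\in\Omega$ and let $\la_j$ be a point of $\Lambda\cap I_n$ nearest to $z$. Then $|z-\la_j|\ge r_j$, and $|z-\la_i|\ge|\la_i-\la_j|/2$ for the other points $\la_i\in I_n$. By \eqref{s1} and \eqref{s2}, it follows that $b_n\le Cm(I_n)$ on $\Omega$.

Apply Lemma \ref{partition} to $\nu=\sum m(I_n)1_{I_n}$, and let $v$ be given by Lemma \ref{multiplier}. Suppose that $z$ is far from the origin, that $x\in J$, and that $b_n(z)\ne0$. Then $|n|$ is large and $\dist(z,I_n)\le C|I_n|$. If $J'$ is an interval of the new partition that meets $I_n$, then $|I_n|=o(|J'|)$ by (v). By (iv), $J$ is $J'$ or one of its neighbors. Hence all such $I_n$ lie in a disc of radius $o(|J|)$ about $z$. In particular $z\in\square_J$, and by \eqref{doubling} the sum of the corresponding $m(I_n)$ is $o(m(J))$. Since $v\ge c\,m(J)$ on $\square_J$, we conclude that
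\begin{equation}\label{bv}
b\le C+\eps v/3\qquad\text{on }\Omega .
\end{equation}

Let $v_j$ be the infimum of $v$ on $\DD(\la_j,2r_j)$. The same reasoning gives $m(I_n)=o(v_j)$ for $\la_j\in I_n$. Also $v_j\ge c\br{\la_j}^{1/2}$, while $|j|\le C\br{\la_j}^\beta$ by \eqref{s1}, and $\phi'$ grows at most polynomially. Put $\delta_j=r_j/(2+2j^2)$. We obtain
\begin{equation}\label{negligible}
\log\frac1{\delta_j}+\log W_j(\la_j)+\log\br{\la_j}+\max_{Q_j}\log^+\phi'=o(v_j)\qquad\text{as }|j|\to\infty .
\end{equation}

\emph{Step 3: a meromorphic function.} Let $\Phi$ be any real entire function whose zeros are simple and are exactly the $\la_j$, with $(-1)^j\Phi'(\la_j)>0$. The symmetric function
$$V=b-\eps v+\log|\Phi|-U$$
is continuous, because the logarithmic singularities cancel. It is subharmonic, because
$$\Delta V\ge2\pi\big((1+\eps)m-n_\Lambda-\eps m+n_\Lambda-m\big)=0 .$$
Take $H$ from Theorem \ref{hormander} and put $R=HH^\#/\Phi$. By symmetry $H^\#$ satisfies the same estimate as $H$. So $|R|e^{U+\eps v-b}(1+|z|^2)^{-3}$ is integrable. By \eqref{bv} and the bound $v\ge c\br z^{1/2}$,
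\begin{equation}\label{Rint}
\int_\Omega|R|\,e^{U+\eps v/2}\,dA<\infty .
\end{equation}

\emph{Step 4: the measures.} For $t\in\prod Q_j$ put
$$R_t(z)=R(z)\prod_j\frac{z-\la_j}{z-t_j}.$$
Outside $\DD(\la_j,r_j)$ the $j$th factor differs from $1$ by at most $(1+j^2)^{-1}$. Thus the product converges, $R_t\not\equiv0$, and $|R_t|\le C|R|$ on $\Omega$, uniformly in $t$. The only possible poles of $R_t$ are simple poles at the $t_j$, with residues
$$c_j(t)=|H(t_j)|^2\,\frac{t_j-\la_j}{\Phi(t_j)}\prod_{i\ne j}\frac{t_j-\la_i}{t_j-t_i}.$$
The middle factor is understood as $1/\Phi'(\la_j)$ when $t_j=\la_j$. So $c_j$ is a Borel function and $(-1)^jc_j\ge0$. Integrate $ER_t$ over the circles $|z-\la_j|=\rho$ and average over $r_j<\rho<2r_j$. By \eqref{Rint},
$$|E(t_j)c_j(t)|\le Cr_j^{-1}e^{-\eps v_j/2}.$$
By \eqref{phase} and \eqref{negligible}, this gives \eqref{masses} after $H$ is multiplied by a small constant. Let $\sigma_t$ have mass $c_j(t)$ at $t_j$. Then $k\sigma_t$ is a finite measure, so $F\mapsto\int F\,d\sigma_t$ is a bounded functional on $\BB_E$.

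The sum of the $r_j$ over $\la_j\in I_n$ is at most $Cm(I_n)|I_n|e^{-Lm(I_n)}=o(|I_n|)$. Hence the radii $\rho$ for which the circle $|z|=\rho$ lies in $\Omega$ form a set of infinite measure. By \eqref{Rint} there are such radii $\rho_l\to\infty$ with
$$\int_{|z|=\rho_l}|R_t|e^U|dz|\to0 .$$
Since $|k_w|\le C_we^U$, the residue theorem gives $\int k_w\,d\sigma_t=0$ for every $w$. Thus $\sigma_t$ annihilates $\BB_E$. If all the $c_j(t)$ vanished, then $ER_t$ would be entire, and Cauchy's formula on the same circles would give $R_t\equiv0$. So $\sigma_t\ne0$.
\end{proof}

The main theorem now follows.

\mainthm*

\begin{proof}
For the first statement take $t_j=\la_j$ in Theorem \ref{sufficiency}. By \eqref{masses}, $\sigma_t\in\MM_E(W_+,W_-)$. If $\MM_E(W_+,W_-)\ne\{0\}$, then Theorem \ref{necessity} gives $\EE_d(J)=O(m(J)^2)$ for every $d<1$, so that $D_m(W_+,W_-)\ge1$.
\end{proof}

To pass from weights to measures, we attach to each finite positive measure $\mu$ the function
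$$W_\mu(x)=1+\sup_{0<r\le1}\frac{r^2}{\br x^2\,\mu([x-r,x+r])}.$$
It is a weight, because $x\mapsto\mu([x-r,x+r])$ is upper semicontinuous. By definition,
\begin{equation}\label{lower}
\mu([x-r,x+r])\ge\frac{r^2}{\br x^2W_\mu(x)},\qquad0<r\le1 .
\end{equation}
Moreover $W_\mu\in L^1(\mu)$. Indeed, $W_\mu(x)\le1+4\br x^{-2}\sum|Q|^2/\mu(Q)$, where the sum is over the dyadic intervals $Q\ni x$ with $|Q|\le1$. The $\mu$-integral of this sum over a dyadic interval of length $1$ is at most $2$.

The idea of averaging discrete measures in the next lemma is taken from \cite{PolType}.

\begin{lemma}\label{average}
If \eqref{A} holds and $D_m(W_{\mu_+},W_{\mu_-})>1$, then some $\sigma\ne0$ with $-\mu_-\le k\sigma\le\mu_+$ annihilates $\BB_E$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{sufficiency}. By \eqref{lower}, the right side of \eqref{masses} is at most $\mu_j(Q_j)$, and in particular $\mu_j(Q_j)>0$. Let $\mathbf P$ be the product of the probability measures $\mu_j|_{Q_j}/\mu_j(Q_j)$, and put $\sigma=\int\sigma_t\,d\mathbf P(t)$. For a Borel set $S\subset Q_j$,
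$$0\le(-1)^j\int_Sk\,d\sigma\le\mu_j(Q_j)\,\mathbf P(t_j\in S)=\mu_j(S).$$
By Fubini's theorem $\sigma$ annihilates $\BB_E$. It is not zero, because the $\sigma_t$ are not zero and all have the same sign on each $Q_j$.
\end{proof}

\twomeasures*

\begin{proof}
Let $W_\pm=W_{\mu_\pm}$. The integrand of $Z_d(I)$ is at most $e^{-\EE_d(I)}\prod_jW_j(x_j)$ almost everywhere. Hence
\begin{equation}\label{ZE}
Z_d(I)\le C^{N_d(I)}e^{-\EE_d(I)} .
\end{equation}
So $D_m(W_+,W_-)\ge D_m^*(\mu_+,\mu_-)$, and the first statement follows from Lemma \ref{average}.

Suppose that an annihilating measure $\sigma\ne0$ as in the second statement exists, and let $1/p+1/q=1$. By H\"older's inequality $\sigma\in\MM_E(W_+^{1/q},W_-^{1/q})$. The conclusion of Theorem \ref{necessity} therefore holds for $W_\pm$, with $C_1$ multiplied by $q$. Fix $d<1$, and let $\xi_0<\dots<\xi_{N-1}$ be the resulting configuration in $J$. Restrict the integral $Z_d(J)$ to the set where $|x_j-\xi_j|\le r=\frac14e^{-C_1m(J)}$ for all $j$. On this set $|x_i-x_j|\ge|\xi_i-\xi_j|/2$. By \eqref{lower},
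$$Z_d(J)\ge2^{-N^2}\prod_j r^2\br{\xi_j}^{-2}e^{-e_j}\ge e^{-Cm(J)^2}.$$
Thus $D_m^*(\mu_+,\mu_-)\ge1$.
\end{proof}

\section{Measures with a spectral gap}\label{PWsec}

Let $E=e^{-iaz}$, so that $\BB_E=\PW_a$. A finite measure annihilates $\PW_a$ exactly when it has spectral gap $[-a,a]$. We write $D$ and $D^*$ for the densities with respect to Lebesgue measure, and in this section $N_d$ and $Z_d$ also refer to Lebesgue measure. For $dm=a\,dx/\pi$ we have $D_m=\pi D/a$ and $D_m^*=\pi D^*/a$. Theorem \ref{main} gives
\begin{equation}\label{GD}
G(W_+,W_-)=\pi D(W_+,W_-).
\end{equation}
It remains to restate this formula in terms of uniform sequences.

\twoweights*

\begin{proof}
Let $0<\pi d<G(W_+,W_-)$. Theorem \ref{necessity} provides a short partition $\{J\}$ and, in all but finitely many $J$, a configuration of $d|J|+O(1)$ points with $e_j\le C|J|$. The union of these configurations is $d$-uniform. When it is enumerated so that parities are preserved, the series in the statement is at most $C\sum|J|^2/\br{x_J}^2<\infty$.

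Conversely, let $\Lambda$ be $d$-uniform on a partition $\{I_n\}$, and let the series converge. By \eqref{GD} it suffices to show that $D(W_+,W_-)\ge d$. The pairs $(\la_{2j},\la_{2j+1})$ lying in $I_n$ form a configuration. Let $\gamma_n$ be its energy plus $|I_n|^2$. Our assumptions show that
$$\nu=\sum_n\frac{\gamma_n}{|I_n|}1_{I_n}$$
is Poisson-finite. Let $\{J\}$ be given by Lemma \ref{partition}. By (i), $\sum_{I_n\subset J}\gamma_n\le\nu(J)=o(|J|^2)$.

Fix a large $L$ and apply Lemma \ref{thin} in $I_n$ with $s_n=L\gamma_n/|I_n|$, obtaining configurations $S_n$. By (v), the union $S$ of the $S_n$ with $I_n\subset J$ is a configuration in $J$ with at least $(d-2/L-o(1))|J|$ points. We claim that its energy is $O(|J|^2)$. The weights contribute at most $\sum_{I_n\subset J}\gamma_n$. For distinct points $x\in S_n$ and $x'\in S_{n'}$ with $|I_{n'}|\le|I_n|$, write
$$\log\frac{|J|}{|x-x'|}=\log\frac{|J|}{\max(|I_n|,|x-x'|)}+\log^+\frac{|I_n|}{|x-x'|}.$$
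The first term is at most $\log(3|J|/|t-t'|)$ for all $t\in I_n$ and $t'\in I_{n'}$. Since $\#S_n\le C|I_n|$, the sum of the first terms is at most
$$C\iint_{J\times J}\log\frac{3|J|}{|t-t'|}\,dt\,dt'=O(|J|^2).$$
The second term vanishes unless $I_{n'}\subset5I_n$. For fixed $n$ this leaves at most $C|I_n|$ points $x'$. For each of them the sum over $x\in S_n$ is at most $s_n$, by Lemma \ref{thin}. So the second terms add up to at most $CL\sum_{I_n\subset J}\gamma_n$. This proves the claim. Hence $D(W_+,W_-)\ge d-2/L$ for every $L$.
\end{proof}

\hankel*

\begin{proof}
We use Heine's formula
$$\HH_N(\mu,I)=\int\limits_{\substack{x_0<\dots<x_{N-1}\\x_j\in I}}\ \prod_{i\ne j}\frac{|x_i-x_j|}{|I|}\ d\mu(x_0)\cdots d\mu(x_{N-1}).$$
Suppose that $\nu\ne\mu$ is a finite positive measure with $\hat\nu=\hat\mu$ on $[-a,a]$. Theorem \ref{twomeasures}, applied to $\sigma=\mu-\nu$, gives $D^*(\mu,\nu)\ge a/\pi$. Dropping the factors that involve odd indices, we get $Z_{2d}(I)\le\nu(\R)^N\HH_N(\mu,I)$ with $N=\lceil d|I|\rceil$. So $d(\mu)\ge a/2\pi$.

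Now let $a<2\pi d(\mu)$. Choose $d>a/2\pi$ and a partition as in the definition of $d(\mu)$. As in \eqref{ZE}, each distant $I_n$ contains $N=\lceil d|I_n|\rceil$ points $x_0<\dots<x_{N-1}$ with
$$\sum_{i\ne j}\log\frac{|I_n|}{|x_i-x_j|}+\sum_j\log W_\mu(x_j)\le C|I_n|^2 .$$
Insert the midpoints $y_i=(x_i+x_{i+1})/2$. We have
$$|y_i-y_j|\ge\tfrac12|x_i-x_j|,\qquad|y_i-x_j|=\tfrac12|x_i-x_j|+\tfrac12|x_{i+1}-x_j|.$$
The weight $W_\Pi$ is bounded. Hence the configuration $x_0,y_0,\dots,x_{N-2},y_{N-2}$ has energy $O(|I_n|^2)$ for the weights $W_\mu,W_\Pi$, and $D(W_\mu,W_\Pi)\ge2d>a/\pi$. By Lemma \ref{average} there is a finite measure $\sigma\ne0$ with $\sigma\le\mu$ and spectral gap $[-a,a]$. The positive measure $\mu-\sigma$ shows that $\mu$ is $a$-indeterminate.
\end{proof}

\inftype*

\begin{proof}
Take $a$ with $2\pi d<2a<T_\mu$. There is a non-zero $f\in L^2(\mu)$ such that $f\mu$ has spectral gap $[-a,a]$. Passing to the real or imaginary part, we may assume that $f$ is real. As in the proof of Theorem \ref{twomeasures}, the conclusion of Theorem \ref{necessity} holds with $W_+=W_-=W_\mu$. The union of the resulting configurations of $d|J|+O(1)$ points is a $d$-uniform sequence $\{\la_n\}$. For $\la_n\in J$ we have $|\la_n^*|\ge e^{-C|J|}$ and $\br{\la_n}^2W_\mu(\la_n)\le e^{C|J|}$. By \eqref{lower}, $\log\mu(\la_n^*)\ge-C|J|$. Since $\la_n\sim n/d$ and $\{J\}$ is short, \eqref{star} follows.
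\end{proof}

Following \cite{MP}, call $\BB_E$ \emph{regular} if it consists of Cartwright functions of uniformly bounded exponential type and is invariant under the maps $F\mapsto(F(z)-F(w))/(z-w)$. For these spaces Theorem \ref{twoweights} gives a criterion without any assumption on the phase. We use Krein's theorem \cite{dB}: an entire function of bounded type in both half-planes has exponential type equal to the larger of its two mean types.

\begin{corollary}\label{regular}
Let $\BB_E$ be regular, let $a$ be the supremum of the exponential types of its elements, and let $W_\pm\ge k$ be weights. A non-zero measure $\sigma$ annihilating $\BB_E$ with $\int W_+d\sigma^++\int W_-d\sigma^-<\infty$ exists if $G(W_+,W_-)>a$, and does not exist if $G(W_+,W_-)<a$.
\end{corollary}

\begin{proof}
Let $\sigma$ satisfy the integrability condition and let $F\in\BB_E$. The function
$$\Psi(z)=K(F\sigma)(z)-F(z)K\sigma(z)=\int\frac{F(t)-F(z)}{t-z}\,d\sigma(t)$$
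is entire and of bounded type in both half-planes. Also $K\sigma(z)=i\int_0^\infty e^{isz}\hat\sigma(-s)\,ds$ in $\C_+$.

If $\sigma$ has spectral gap $[-b,b]$ with $b>a$, then $K\sigma(iy)=O(e^{-b|y|})$, and so $\Psi(iy)\to0$ as $y\to\pm\infty$. By Krein's theorem $\Psi$ has type zero, and hence $\Psi=0$. Thus $\int F\,d\sigma=\lim_{y\to\infty}(-iy)F(iy)K\sigma(iy)=0$.

If $\sigma\neq0$ annihilates $\BB_E$, then $\Psi=0$ by regularity. For $0<b<a$ we can choose $F$ with mean type at least $b$ in $\C_+$. Then $K\sigma=K(F\sigma)/F$ has mean type at most $-b$. By the Paley--Wiener theorem $\hat\sigma$ vanishes on $[-b,0]$, and hence on $[-b,b]$, because $\sigma$ is real. So $G(W_+,W_-)\ge a$.
\end{proof}

\section{Sharpness of the hypotheses}\label{sharp}

For a closed set $X$ we write $D_m(X)$ for the density corresponding to the weights $W_+=W_-$ that equal $1$ on $X$ and $\infty$ elsewhere.

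At the critical value both answers occur. Let $E=e^{-i\pi z}$. The sets $\Z$ and $\Z\cup\{\pm\frac12\}$ both have density $1$. The first supports no non-zero measure with spectral gap $[-\pi,\pi]$. The second supports the measure $\delta_{1/2}+\delta_{-1/2}-\sum c_n\delta_n$, which has this gap when $c_n=O(n^{-2})$ are the Fourier coefficients of $2\cos(s/2)$ on $[-\pi,\pi]$.

Next we show that the lower bound on $\phi'$ is needed. The following proposition applies whenever $\phi'\asymp\br x^\kappa$ with $-1<\kappa<0$, for instance to $E(z)=\prod_{n\ge1}(1-izn^{-1/(1+\kappa)})$.

\begin{proposition}
If $m$ is doubling and $\phi\in L^1(\Pi)$, then there is a closed set $X$ with $D_m(X)=\infty$ that supports no non-zero measure annihilating $\BB_E$.
\end{proposition}

\begin{proof}
Take a large $q>20$ and put $X=\bigcup_{n\ge1}\{x:\ q^n\le|x|\le2q^n\}$. The points $\pm q^n$ determine an $m$-short partition, since $\sum q^{-n}m([-q^n,q^n])<\infty$. A configuration of $N$ equally spaced points in $(q^n,2q^n)$ has energy at most $C_qN^2$ in $(q^n,q^{n+1}]$, and similarly on the left. Hence $D_m(X)=\infty$.

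Suppose that $X$ supports an annihilating measure $\sigma\ne0$. Let $\Omega$ be the complement of the closed discs of radius $q^n$ centered at $\pm\frac32q^n$. In $\Omega$ we have $\dist(z,X)\ge c\br z$. By \eqref{Rbound}, for a suitable constant $C_2$ the function $u=C_2-\log|R_\sigma|-U$ is positive and superharmonic in $\Omega$, with $-\Delta u\ge2\pi m$. Let $u_*(r)$ be its minimum on $|z|=r$. With $c$ independent of $q$ and of $n\ge2$, we have
$$u_*(4q^n)\ge cq^{\alpha n},\qquad u_*(q^n/4)\ge c\,u_*(4q^n),\qquad u_*(4q^{n-1})\ge\frac c{\log q}\,u_*(q^n/4).$$
The first inequality follows from \eqref{doubling}, because $u$ dominates the Green potential of $m$ in the annulus $3q^n<|z|<5q^n$. The second follows from the minimum principle in $\Omega\cap\{q^n/8<|z|<4q^n\}$, a connected domain whose shape does not depend on $q$ or $n$. The third follows from the minimum principle in the annulus $3q^{n-1}<|z|<q^n/4$.

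Consequently $u_*(4q)\ge c(c^2/\log q)^{n-1}q^{\alpha n}$ for all $n\ge2$. For large $q$ this forces $u_*(4q)=\infty$. Then $R_\sigma$ vanishes on a circle, which is impossible.
\end{proof}

Doubling cannot be dropped either. It cannot even be replaced by the local doubling condition $|\phi''|\le C\phi'^2$ considered in \cite{MNO,Ber}.

\begin{proposition}
There are a function $E$ with $\pi\le\phi'\le C\br x^3$ and $|\phi''|\le2\phi'^2$, and a closed set $X$ with $D_m(X)\ge2$, such that $X$ supports no non-zero measure annihilating $\BB_E$.
\end{proposition}

\begin{proof}
Every meromorphic inner function can be written as $E^\#/E$. Choose $E$ so that $E^\#/E$ is the product of $e^{2\pi iz}$ and the Blaschke product with zeros of multiplicity $8^n$ at $4^n+i8^{-n}$, $n\ge2$. Then
$$\phi'(x)=\pi+\sum_{n\ge2}\frac1{(x-4^n)^2+64^{-n}}.$$
Each term $f$ of the series satisfies $|f'|\le2f^{3/2}$, and the stated bounds on $\phi$ follow. Put
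$$X=\tfrac12\Z\cup\bigcup_{n\ge2}[4^n+3,4^n+4].$$
Partition $\R$ into the intervals $(4^n-1,4^n+4]$, which have $m$-measure comparable to $8^n$, and further intervals $I$ with $|I|\asymp\br{x_I}^{1/2}$, for which $m(I)=|I|+O(1)$. This partition is $m$-short. Using equally spaced points of $X$ in each interval, we get $D_m(X)\ge2$.

Suppose that $X$ supports a non-zero annihilating measure. Take $\Phi$ from Lemma \ref{dBlemma}, whose proof did not use doubling. Its zeros lie in $X$. The function
$$u=\log|\sin2\pi z|+U-\log|\Phi|$$
satisfies $\Delta u\ge2\pi m$ off the segments $[4^n+3,4^n+4]$. Put $\zeta_n=4^n+\frac72$ and $L=\log(4^n/2)$, where $n$ is large. By \eqref{Rbound}, $u\le C4^n$ in the annulus $1\le|z-\zeta_n|\le e^L$.

The mean value $S(t)$ of $u$ over the circle $|z-\zeta_n|=e^t$ is convex on $[0,L]$. Its slope increases by at least $m([4^n-1,4^n+1])\ge8^n/2$ between $t=\log2$ and $t=\log5$. Therefore
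$$S(t)\le C4^n-\frac{8^n}2\cdot\frac{(L-t)\log2}{L}\le-\frac{c\,8^n}n\qquad\text{for }5\le e^t\le4^n/4 .$$
So the integral of $|u|$ over $\DD(0,2\cdot4^n)$ is at least $c\,128^n/n$. On the other hand, \eqref{hg} and \eqref{area} give $\int_{\DD(0,r)}|u|\,dA=O(r^3)$, so the same integral is $O(64^n)$. This is a contradiction.
\end{proof}

\begin{remark}\label{twopart}
The definition of uniformity in the arXiv version of \cite{MP} can be read as allowing different partitions in the density and energy conditions. Theorem \ref{MPthm} would fail under that reading.

To see this, let $X=\bigcup[t_n,t_n+1]$, where $\ell_n=t_{n+1}-t_n\ge2$ and $\ell_n\asymp|t_n|/\log^{3/2}|t_n|$ for large $|n|$. Place $\lceil\ell_n\rceil$ equally spaced points inside each $[t_n,t_n+1]$. They satisfy the density condition with $d=1$ on the short partition determined by the $t_n$. They satisfy the energy condition on a partition with $|I|\asymp\log(2+|x_I|)$.

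Nevertheless $G(X,X)=0$. Otherwise Theorem \ref{necessity} would give a short partition with $|J|\ge c\br{x_J}^{1/2}$ and at least $c|J|$ points of $X$ in each distant $J$. By the bound on $e_j$, at most $C|J|/\log|J|$ of these points lie in any unit interval. So $J$ meets at least $c\log|x_J|$ components of $X$, and $|J|\ge c|x_J|/\log^{1/2}|x_J|$. Such a partition is not short.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BW} A. Baranov and H. Woracek, \emph{De Branges' theorem on approximation problems of Bernstein type}, arXiv:1207.5126.

\bibitem{Ber} A. Bergman, \emph{Inner approximations of doubling weights with applications to Beurling--Malliavin theory in Toeplitz kernels}, arXiv:2509.21229.

\bibitem{BO} B. Berndtsson and J. Ortega-Cerd\`a, \emph{On interpolation and sampling in Hilbert spaces of analytic functions}, J. Reine Angew. Math. \textbf{464} (1995), 109--128.

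\bibitem{Beu} A. Beurling, \emph{A minimum principle for positive harmonic functions}, Ann. Acad. Sci. Fenn. Ser. A I \textbf{372} (1965).

\bibitem{BM} A. Beurling and P. Malliavin, \emph{On Fourier transforms of measures with compact support}, Acta Math. \textbf{107} (1962), 291--309.

\bibitem{dB} L. de Branges, \emph{Hilbert spaces of entire functions}, Prentice-Hall, 1968.

\bibitem{Coh} A. Cohen, \emph{Fractal uncertainty in higher dimensions}, arXiv:2305.05022.

\bibitem{EN} A. Eremenko and D. Novikov, \emph{Oscillation of Fourier integrals with a spectral gap}, J. Math. Pures Appl. \textbf{83} (2004), 313--365.

\bibitem{Hor} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{MakP} N. Makarov and A. Poltoratski, \emph{Beurling--Malliavin theory for Toeplitz kernels}, Invent. Math. \textbf{180} (2010), 443--480.

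\bibitem{MNO} J. Marzo, S. Nitzan and J.-F. Olsen, \emph{Sampling and interpolation in de Branges spaces with doubling phase}, J. Anal. Math. \textbf{117} (2012), 365--395.

\bibitem{MNH} J. Mashreghi, F. L. Nazarov and V. P. Havin, \emph{The Beurling--Malliavin multiplier theorem: the seventh proof}, Algebra i Analiz \textbf{17} (2005), no. 5, 3--68.

\bibitem{MP} M. Mitkovski and A. Poltoratski, \emph{Determinacy for measures}, arXiv:1406.0025; published as \emph{On the determinacy problem for measures}, Invent. Math. \textbf{202} (2015), 1241--1267.

\bibitem{PolGap} A. Poltoratski, \emph{Spectral gaps for sets and measures}, Acta Math. \textbf{208} (2012), 151--209.

\bibitem{PolType} A. Poltoratski, \emph{A problem on completeness of exponentials}, Ann. of Math. \textbf{178} (2013), 983--1016.

\bibitem{PolFr} A. Poltoratski, \emph{Type alternative for Frostman measures}, arXiv:1803.00520.

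\end{thebibliography}

\end{document}
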